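\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Prophet Secretary Through a Linear Blind Strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the prophet secretary problem, a gambler observes independent nonnegative random variables in uniformly random order and may keep one of them at the moment it appears. Her expected reward is compared with the expected maximum. Correa, Saona and Ziliotto \cite{CSZ} proved that she can secure a fraction $0.669$ of it with a \emph{blind strategy}, whose thresholds are quantiles of the maximum at levels prescribed by a fixed function $\alpha$. Their function is found by numerical optimization over thirty parameters.

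We give a short, self-contained proof of this theorem that can be checked by hand. One conditioning argument bounds the tail of the gambler's reward from below by an integral involving only $\alpha$ and the tail of the maximum. Two calculus estimates then show that $\alpha(s)=0.66\,(1-s)$ guarantees a constant of $0.67$.
\end{abstract}

\section{Introduction}

{\bf Prophet secretary.} Let $V_1,\ldots,V_n$ be independent nonnegative random variables with known distributions. A gambler sees them one by one and can stop once, collecting the current value, while a prophet collects their maximum. In any fixed order the gambler can obtain half of the prophet's expected reward, and in general no more \cite{KS77}. The \emph{prophet secretary} problem asks for the corresponding constant when the order is uniformly random. The known guarantees fall into three groups.

\begin{itemize}
\item {\em The constant $1-1/e$.} Esfandiari et al.\ \cite{EHLM} introduced the problem and obtained $1-1/e\approx0.632$ with decreasing thresholds. Ehsani et al.\ \cite{EHKS} showed that one threshold is enough if ties are broken at random. Azar et al.\ \cite{ACK} were the first to exceed this constant, by $1/400$.

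\item {\em Blind strategies.} Correa, Saona and Ziliotto \cite{CSZ} defined this class and proved that it achieves $0.669$ and cannot exceed $0.675$. Harb \cite{Harb} gave simpler proofs of two of their key estimates and raised the guarantee to $0.6724$. He splits each variable into many independent ``shards'', passes to a Poisson limit, and again optimizes parameters numerically.

\item {\em Other strategies.} Chen et al.\ \cite{CHLT} reach $0.688$ by treating the variables individually. Knowing only $n$ and the mean of the maximum, Feng et al.\ \cite{FJWX} reach $0.6902$ and Li \cite{Li} reaches $0.7005$. In recent preprints, Jiang et al.\ \cite{JLTW} obtain $0.7221$ with nonadaptive rules, and Singhal \cite{Singhal} identifies the optimal constant as $0.7226\ldots$. The rules in these works are not blind, so their guarantees do not imply the theorem of \cite{CSZ}.
\end{itemize}

\subsection{Our contribution}

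We reprove the main theorem of \cite{CSZ} from one lemma and one explicit function.

The original proof compares the tails of the two rewards at each level $t$. It bounds the distribution of the stopping time from both sides, one bound being tight for a single nonzero variable and the other for identically distributed variables. Using both on the same instance loses something, and yields $0.665$. To reach $0.669$, it adds a conditional estimate on the stopping time, a refinement of the union bound, and a numerical search over step functions with thirty steps.

Our observation is that the two bounds should be applied to \emph{different variables}. We condition on the variables above $t$. The remaining ones can only hurt, by stopping the gambler too early, and Jensen's inequality bounds this risk. For the variables above $t$, we only need an acceptable one to arrive soon, and it suffices to follow the maximum. The two estimates multiply to give Lemma \ref{lem:tail}, which is sharp. This leaves enough room to take $\alpha$ linear, so the three additional steps above are no longer needed. The proof uses no Schur convexity, no limit of instances and no computer.

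Several ingredients are borrowed. The comparison of tails and the quantities $\int_0^s(1-\alpha)$ and $\exp\int_0^s\ln\alpha$ come from \cite{CSZ}. The two steps of our lemma adapt their two bounds on the stopping time, for which elementary proofs appear in \cite{Harb}. Uniform arrival times and random tie-breaking are standard \cite{EHKS,CSZ}. To our knowledge, the new points are the way the two bounds are combined, the resulting sharp inequality, and the analysis of the linear strategy.

\subsection{Preliminaries and statement of results}

Write $F_i$ for the distribution function of $V_i$, $M=\max_{i\in[n]}V_i$ for the maximum, and $F=\prod_{i\in[n]}F_i$ for its distribution function. As in \cite{CSZ}, the $F_i$ are assumed continuous. Atoms are treated in Section \ref{sec:atoms}.

Let $\alpha:[0,1]\to[0,1]$ be nonincreasing. Throughout, we only consider functions with $0<\alpha(s)<1$ for $0<s<1$. For such $s$, let $\tau(s)$ be the least solution\footnote{The choice of solution is immaterial: if $F(v)=F(v')>0$, then $F_i(v)=F_i(v')$ for every $i$.} of
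\[
F(\tau(s))=\alpha(s).
\]
The variables are shown in the order of a uniform permutation $\sigma$, independent of their values. The \emph{blind strategy} $\alpha$ draws $n$ independent uniform points of $[0,1]$, sorts them as $u_{[1]}<\cdots<u_{[n]}$, and stops at
\[
T=\inf\{k\in[n]:V_{\sigma_k}>\tau(u_{[k]})\}.
\]
The reward is $V_{\sigma_T}$, understood to be $0$ when $T=\infty$.

The permutation that sorts independent uniform points is uniform and independent of their order statistics. We may therefore describe the game as follows. Variable $i$ \emph{arrives} at time $u_i$, where $u_1,\ldots,u_n$ are uniform on $[0,1]$ and independent of each other and of the values. It is \emph{acceptable} if $V_i>\tau(u_i)$, and the gambler takes the first acceptable variable to arrive.

The following statement contains the main theorem of \cite{CSZ}, which asserts that some nonincreasing $\alpha$ guarantees $0.669$.

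\begin{theorem}\label{thm:main}
Let $T$ be the stopping time of the blind strategy $\alpha(s)=0.66\,(1-s)$. For every instance and every $t\ge0$,
\begin{equation}\label{eq:main}
\PP(V_{\sigma_T}>t)\ge0.67\;\PP(M>t).
\end{equation}
Consequently, $\EE(V_{\sigma_T})\ge0.67\;\EE(M)$.
\end{theorem}

Section \ref{sec:tail} proves the lemma and Section \ref{sec:linear} deduces Theorem \ref{thm:main}. Section \ref{sec:improved}, which is not needed for the theorem, shows that the same computation also covers the constant of \cite{Harb}. Section \ref{sec:atoms} removes the continuity assumption.

\section{A tail bound for blind strategies}\label{sec:tail}

Given $\alpha$ and $y\in[0,1]$, define
\[
\beta(s)=\max\{\alpha(s),y\},\qquad
H(s)=\exp\left(\int_0^s\ln\frac{\alpha(r)}{\beta(r)}\,dr\right),\qquad
\Phi(y)=\int_0^1(1-\beta(s))\,H(s)\,ds.
\]
Since $\alpha\le\beta$, the function $H$ is nonincreasing with values in $[0,1]$. We set $H(\infty)=0$.

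\begin{lemma}\label{lem:tail}
Let $T$ be the stopping time of the blind strategy $\alpha$, let $t\ge0$, and put $y=F(t)$. Then
\[
\PP(V_{\sigma_T}>t)\ge\Phi(y).
\]
\end{lemma}

\begin{proof}
Call a variable \emph{high} if its value exceeds $t$, and \emph{low} otherwise. Let $\theta$ be the first arrival time of an acceptable high variable, with $\theta=\infty$ if there is none. The reward exceeds $t$ exactly when $\theta<\infty$ and no acceptable low variable arrives before $\theta$. Note that $F(\max\{\tau(s),t\})=\beta(s)$.

\medskip\noindent\emph{The low variables.} For $j\in[n]$ and $0<r<1$, put
\[
\rho_j(r)=\frac{F_j(\tau(r))}{F_j(\max\{\tau(r),t\})}\in(0,1],
\qquad\text{so that}\qquad
\prod_{j\in[n]}\rho_j(r)=\frac{\alpha(r)}{\beta(r)}.
\]
Whenever $F_j(t)>0$, we have $\rho_j(r)=\PP(V_j\le\tau(r)\mid V_j\le t)$.

Condition on the set $L$ of low variables, and on the values and arrival times of the high ones. This determines $\theta$. The pairs $(V_j,u_j)$, $j\in L$, remain independent, each conditioned only on $V_j\le t$. If $\theta<\infty$, the probability that a given $j\in L$ is not an acceptable arrival before $\theta$ is therefore
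\[
1-\theta+\int_0^\theta\rho_j(r)\,dr\ \ge\ \exp\left(\int_0^\theta\ln\rho_j(r)\,dr\right).
\]
This is Jensen's inequality for the function equal to $\rho_j$ on $(0,\theta)$ and to $1$ on $(\theta,1)$. The right-hand sides are at most $1$, so their product over $L$ is at least their product over $[n]$, which is $H(\theta)$. Hence
\begin{equation}\label{eq:low}
\PP(V_{\sigma_T}>t)\ge\EE(H(\theta)).
\end{equation}

\noindent\emph{The high variables.} Let $u$ be the arrival time of the maximum. As times and values are independent, $u$ is uniform and independent of $M$. If $M>\max\{\tau(u),t\}$, then the maximum is high and acceptable, so $\theta\le u$. Since $H$ is nonnegative and nonincreasing,
\[
\EE(H(\theta))\ \ge\ \EE\left(H(u)\,\mathbf{1}_{M>\max\{\tau(u),t\}}\right)=\int_0^1H(s)\,(1-\beta(s))\,ds.
\]
Together with \eqref{eq:low}, this proves the lemma.
\end{proof}

The next two remarks are not used later.

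\medskip\noindent\textbf{Remark (single threshold).} Take $\alpha\equiv1/e$. If $y\le1/e$, then $\Phi(y)=1-1/e$. If $y>1/e$, then $H(s)\ge e^{-s}$, so $\Phi(y)\ge(1-1/e)(1-y)$. This is the guarantee of \cite{EHKS}.

\medskip\noindent\textbf{Remark (sharpness).} For every $\alpha$ and $y\in(0,1)$, the bound $\Phi(y)$ is best possible. Let $V_1,\ldots,V_n$ have distribution function $(v-1)^{1/n}$ on $[1,2]$. Let $V_{n+1}$ be uniform on $[0,1]$ with probability $y$, and uniform on $[2,3]$ otherwise. Then $F(2)=y$, and conditioning on the arrival time of $V_{n+1}$ gives
\[
\PP(V_{\sigma_T}>2)=\int_0^1(1-\beta(s))\left(1-s+\int_0^s\Big(\frac{\alpha(r)}{\beta(r)}\Big)^{1/n}dr\right)^{n}ds.
\]
This tends to $\Phi(y)$ as $n\to\infty$, because $n(1-x^{1/n})$ increases to $-\ln x$ for $x\in(0,1]$.

\section{The linear strategy and proof of Theorem \ref{thm:main}}\label{sec:linear}

Let $a=0.66$, $\alpha(s)=a(1-s)$ and $c=1-\int_0^1\alpha=0.67$. By Lemma \ref{lem:tail}, inequality \eqref{eq:main} follows once we show that
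\[
\Phi(y)\ge c\,(1-y)\qquad\text{for all }y\in[0,1].
\]

\noindent\emph{Case 1: $y\le a$.} Write $y=aw$ with $w\in[0,1]$. Up to time $1-w$ we have $\beta=\alpha$ and $H=1$. Afterwards $\beta=y$, and the graphs of $\alpha$ and $\beta$ bound a triangle of area $yw/2$. Thus
\[
\Phi(y)=c-\frac{yw}{2}-(1-y)\int_{1-w}^1(1-H(s))\,ds.
\]
Using $1-H\le-\ln H$, exchanging the integrals and substituting $z=1-r$, we get
\begin{equation}\label{eq:loss}
\int_{1-w}^1(1-H(s))\,ds\le\int_{1-w}^1\int_{1-w}^s\ln\frac{w}{1-r}\,dr\,ds=\int_0^wz\ln\frac wz\,dz=\frac{w^2}{4}.
\end{equation}
Finally, $w=y/a\le1$ and $y(1-y)\le1/4$, so
\[
\Phi(y)\ge c-y\left(\frac12+\frac{y(1-y)}{4a^2}\right)\ge c-y\left(\frac12+\frac1{16a^2}\right)\ge c-0.65\,y\ge c\,(1-y).
\]

\noindent\emph{Case 2: $y>a$.} Now $\beta\equiv y\le1$, and hence
\[
\Phi(y)\ge(1-y)\int_0^1G(s)\,ds,\qquad\text{where}\quad G(s)=\exp\left(\int_0^s\ln\alpha(r)\,dr\right).
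\]
It remains to check that $\int_0^1G\ge c$. We apply Jensen's inequality with the probability density $g(s)=3/2-s$, chosen because it is roughly proportional to $G$:
\[
\ln\int_0^1G=\ln\int_0^1g\cdot\frac Gg\ \ge\ \int_0^1g\ln G-\int_0^1g\ln g.
\]
Both integrals are elementary. Since $\int_{1-z}^1g=(z+z^2)/2$, exchanging the order of integration in the first gives
\begin{align*}
\int_0^1g\ln G&=\int_0^1\frac{z+z^2}{2}\,(\ln a+\ln z)\,dz=\frac5{12}\ln a-\frac{13}{72},\\
\int_0^1g\ln g&=\int_{1/2}^{3/2}z\ln z\,dz=\frac98\ln3-\ln2-\frac12.
\end{align*}
Therefore
\begin{equation}\label{eq:jensen}
\ln\int_0^1G\ \ge\ \frac5{12}\ln a-\frac{13}{72}-\left(\frac98\ln3-\ln2-\frac12\right).
\end{equation}
As $\ln0.66>-0.416$, $\ln3<1.099$ and $\ln2>0.693$, the right-hand side exceeds $-0.174-0.181-0.044>-0.4$. Hence $\int_0^1G>e^{-0.4}>0.6703>c$.

\medskip
This proves \eqref{eq:main}. Integrating it over $t\ge0$ gives the inequality between expectations, and Theorem \ref{thm:main} follows. \qed

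\section{An improved constant}\label{sec:improved}

Bending the line slightly takes the guarantee past the $0.6724$ of \cite{Harb}.

\begin{proposition}\label{prop:improved}
For $\alpha(s)=0.736\,(1-s)^{5/4}$, the conclusions of Theorem \ref{thm:main} hold with the constant $0.6728$.
\end{proposition}

\begin{proof}
We follow Section \ref{sec:linear} with $a=0.736$ and $c=1-\int_0^1\alpha=1-4a/9>0.6728$.

If $y\le a$, write $y=aw^{5/4}$. The area between $\alpha$ and $\beta$ is now $5yw/9$, and the bound \eqref{eq:loss} is multiplied by $5/4$. Thus
\[
\Phi(y)\ge c-\frac59\,yw-\frac5{16}(1-y)w^2=c-y\left[\frac59\,w+\frac5{16}\left(\frac{w^{3/4}}{a}-w^2\right)\right].
\]
Since $a<3/4$, the derivative of the bracket on $(0,1]$ is at least $5/9-5/16>0$. Its value at $w=1$ is less than $0.668$, so $\Phi(y)\ge c\,(1-y)$.

If $y>a$, the only change in \eqref{eq:jensen} is that $13/72$ is multiplied by $5/4$. We obtain $\ln\int_0^1G>-0.12772-0.22570-0.04280=-0.4+0.00378$. Hence $\int_0^1G>0.6703\cdot1.00378>0.6728$.
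\end{proof}

\section{Dealing with discontinuous distributions}\label{sec:atoms}

As in \cite{CSZ}, the guarantees extend to arbitrary distributions when ties are broken at random. Let $D=\sum_{i\in[n]}F_i$. The intervals
\[
J_v=[\,v+D(v-),\ v+D(v)\,],\qquad v\ge0,
\]
partition $[0,\infty)$ in increasing order of $v$, and $J_v$ has positive length whenever $v$ is an atom of some $V_i$. On seeing $V_i$, the gambler draws $W_i$ uniformly from $J_{V_i}$, using fresh randomness. The $W_i$ are independent and have no atoms, and she runs the blind strategy on them. In terms of the original values, a threshold lying in $J_v$ accepts everything above $v$, rejects everything below $v$, and tosses a coin at $v$.

For $t\ge0$, we have $V_i>t$ if and only if $W_i>t+D(t)$. Inequality \eqref{eq:main} for the $W_i$ at level $t+D(t)$ is therefore inequality \eqref{eq:main} for the $V_i$ at level $t$. The same applies to Proposition \ref{prop:improved}.

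\end{document}
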